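\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CZ}{\mathbb{C}}
\newcommand{\PZ}{\mathbb{P}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\Schur}{\mathbb{S}}
\newcommand{\gb}{\bar g}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
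\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Scrollar syzygies of secant varieties]
{Scrollar Syzygies of Petri Curves and their secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that scrollar syzygies span all linear syzygy spaces of all secant varieties of a Petri curve of genus $g$ and degree larger than $\frac15(g-1)^2+24(g-1)$. The leading term $g^2/5$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Linear series on a projective curve $C$ produce syzygies of its secant varieties. Let $\Sec_{d-1}$ be the closure of the union of the linear spaces spanned by $d-1$ points of $C$, so that $\Sec_1=C$. If a line bundle has $d$ sections, then the spans of its divisors sweep out a determinantal scroll containing $\Sec_{d-1}$. The Eagon--Northcott complex of this scroll embeds in the minimal degree linear strand of $\Sec_{d-1}$, and the syzygies obtained in this way are called \emph{scrollar}. Von Bothmer and Hulek \cite{BH} proved that for an elliptic normal curve they span the whole strand, for every $d$.

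\begin{question}
For which curves, and from which degree on, do scrollar syzygies span the whole minimal degree linear strand of every secant variety?
\end{question}

Several parts of this question have been studied. For the curve itself, Kemeny proved that scrollar syzygies span if $C$ is a general canonical curve \cite{K2}. He also treated the last step of the strand for general curves of non-maximal gonality and large degree \cite{K1}. Lee, Li and Park \cite{LLP} computed all Betti numbers of a general curve of degree at least $4g-3$. For secant varieties, Ein, Niu and Park \cite{ENP} showed that an initial part of the resolution is linear. Choe, Kwak and Park \cite{CKP} determined the length of the strand when the degree is sufficiently large. Agostini and Park \cite{AP} proved that in degree at least $4g+2d-2$ the ideal of $\Sec_{d-1}$ is generated by the minors of one matrix of linear forms, which settles step $0$. Their theorem also makes every linear syzygy geometric in the wider sense of \cite{BH}, where matrices of all sizes are allowed. This is why we ask for scrollar syzygies.

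We answer the question for the general curve of every genus, with an asymptotically optimal bound. Recall that $C$ is a \emph{Petri curve} if $H^0(A)\otimes H^0(K-A)\to H^0(K)$ is injective for every line bundle $A$. Elliptic curves have this property, and by Gieseker \cite{Gi} so does the general curve of any genus.

\begin{thm}\label{t-main}
Let $C$ be a Petri curve of genus $g\ge1$, embedded by a complete linear system of degree $n$.
\begin{enumerate}
\item[(a)] If
\begin{equation}\label{e-bound}
n>\tfrac15(g-1)^2+24(g-1),
\end{equation}
then for every $d\ge2$ every step of the minimal degree linear strand of $\Sec_{d-1}$ is spanned by scrollar syzygies.
\item[(b)] Let $d\ge3$ and let $g$ be sufficiently large in terms of $d$. If
\[
45g\le n\le\frac{g^2}{5(d-2)}-3g^{3/2},
\]
then step $n-2g-2d+5$ of the minimal degree linear strand of $\Sec_{d-1}$ is not spanned by scrollar syzygies.
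\end{enumerate}
\end{thm}

For $g=1$ part (a) is the theorem of \cite{BH}. Taking $d=3$ in (b), we see that the least degree from which on that theorem holds for a Petri curve is
\[
\tfrac15g^2+O(g^{3/2}).
\]
For the curve itself a linear bound suffices (Remark \ref{r-curve}), whereas each fixed $d\ge3$ needs a quadratic one. We do not determine the leading constant for an individual $d\ge4$.

The Petri condition enters only through the variety of linear series that belongs to the step in question (Theorem \ref{t-span}). For arbitrary curves we show that \eqref{e-bound} makes the result of \cite{CKP} on the length of the strand effective. We also give a necessary and sufficient condition for spanning in large degree. It shows that some hypothesis on the curve is needed in (a).

We work on symmetric products of $C$, following the approach of Voisin and of Ein and Lazarsfeld \cite{EL}. The closest precedent is \cite{LLP}. For $d=2$ our resolution becomes the Buchsbaum--Rim complex used there, and earlier by Agostini. For larger $d$ the resolution has additional rows, which have poles along the diagonal. Their cohomology is responsible for the term $g^2/5$.

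The paper is arranged as follows. Section \ref{s-notation} fixes the notation. In Sections \ref{s-strands} and \ref{s-scrollar} we write linear and scrollar syzygies as sections on a power of $C$. In Section \ref{s-symmetric} we turn them into functionals on a cohomology group of a symmetric product, where scrollar syzygies become evaluations at points. Section \ref{s-family} resolves the family of linear series. We prove part (a) in Section \ref{s-geosyz} and part (b) in Section \ref{s-kernel}. Both proofs use a filtration which is constructed in the appendix.

\section{Notation}\label{s-notation}

We work over $\CZ$. Let $C$ be a smooth projective curve of genus $g\ge1$ with canonical bundle $K$, and put $\gb=g-1$. Let $L$ be a line bundle of degree $n>3g$, and put $V=H^0(L)$ and $N=\dim V=n+1-g$. The only curve in Theorem \ref{t-main} excluded by $n>3g$ is the plane cubic, for which there is nothing to prove.

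Fix $d\ge2$ and put $k=d-1$. Let $I$ be the homogeneous ideal of $\Sec_k\subset\PZ^{N-1}$. Since $\dim\Sec_k=\min(2k-1,N-1)$, we may assume $2k<N$. This implies
\begin{equation}\label{e-nonspecial}
n-(d+1)\ge2g-1.
\end{equation}
For $i\ge d$ the space of linear syzygies in step $j=i-d$ is
\[
F_{i,d}=\Tor_{j}(I,\CZ)_i .
\]
To this step we attach the numbers
\[
e=N-i,\qquad c=g-e+k,\qquad \rho=g-dc .
\]
Thus $\rho$ is the expected dimension of the scheme $G^k_e$ of linear series of degree $e$ and dimension $k$. On a Petri curve $G^k_e$ is empty or smooth of dimension $\rho$ \cite[IV.4.1]{ACGH}.

On any power $C^m$ we write $\Delta$ for the sum of the diagonals $\Delta_{vw}$. Let $\nu\colon C^e\to C_e$ be the map to the symmetric product, $\sD\subset C\times C_e$ the universal divisor, and $\pr$ the projection to $C_e$. A line bundle $B$ on $C$ defines the bundle $E_B=\pr_*(B|_\sD)$, its determinant $N_B$, and the descent $S_B$ of $B^{\boxtimes e}$. We use the standard formulae
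\[
\nu^*N_B=B^{\boxtimes e}(-\Delta),\qquad N_B\otimes S_{B'}=N_{B+B'},\qquad
\sO(\sD)|_{\{z\}\times C_e}=S_{\sO(z)},
\]
\[
H^p(C_e,N_B)=\Lambda^{e-p}H^0(B)\otimes S^pH^1(B);
\]
see \cite{ENP,LLP}. For a complex, $H^p$ means hypercohomology. Schur functors are written $\Schur_\lambda$.

\section{Linear strands}\label{s-strands}

We regard $S^mV$ as the space of symmetric sections of $L^{\boxtimes m}$. By polarization, a form vanishes on $\Sec_k$ if and only if the corresponding section vanishes at all tuples with at most $k$ distinct entries. Hence $I_m=0$ for $m\le k$, and $I_d$ consists of the symmetric sections vanishing on $\Delta$. It follows that $F_{i,d}$ is the kernel of the Koszul differential $\delta$ on $\Lambda^jV\otimes I_d$.

In the same way $\Lambda^{i-m}V\otimes S^mV$ is the space of sections
\[
f(x_1,\dots,x_{i-m};y_1,\dots,y_m)
\]
of $L^{\boxtimes i}$ which are alternating in $x$ and symmetric in $y$. Up to a nonzero constant,
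\begin{equation}\label{e-delta}
(\delta f)(x;y_0,\dots,y_m)=\sum_{l=0}^m f(x,y_l;y_0,\dots,\widehat{y_l},\dots,y_m).
\end{equation}

\begin{defn}
Let $U_m\subset\Lambda^{i-m}V\otimes S^mV$ be the subspace of sections vanishing on $\Delta\subset C^i$.
\end{defn}

\begin{lem}\label{l-U}
We have $F_{i,d}=\ker(\delta|_{U_d})=\delta(U_k)$.
\end{lem}

\begin{proof}
Clearly $U_d\subset\Lambda^jV\otimes I_d$. Let $f\in F_{i,d}$ and $j>0$. Setting $y_0=y_1$ in $\delta f=0$ gives $2f(x,y_1;y_1,\dots,y_d)=0$, so $f\in U_d$. This proves the first equality.

The Koszul and de Rham differentials are linear combinations of permutations of the $i$ variables, so both preserve $U_\bullet$. Their anticommutator is multiplication by $i$. Hence $(U_\bullet,\delta)$ is exact.
\end{proof}

For $m\le d+1$ the spaces $H^0(L-y_1-\dots-y_m)$ form, by \eqref{e-nonspecial}, a subbundle $M_m\subset V\otimes\sO_{C^m}$ of rank $N-m$. Its determinant is the inverse of $L^{\boxtimes m}(-\Delta)$.

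\begin{lem}\label{l-M}
For $m\le\min(i,d+1)$ the space $U_m$ is isomorphic to the space of alternating sections of $\Lambda^eM_m^*$. In particular $F_{i,d}=0$ if $e\le0$.
\end{lem}

\begin{proof}
The sections of $L^{\boxtimes i}$ which are alternating in $x$ and vanish on $\Delta$ are the sections of
\[
\Lambda^{i-m}M_m\otimes L^{\boxtimes m}(-\Delta)\cong\Lambda^eM_m^* .
\]
Explicitly, let $u$ be a section of $\Lambda^eM_m^*$. For distinct points $y_l$ lift $u(y)$ to $\Lambda^eV^*$. After trivializing $\Lambda^NV^*$, the corresponding section is
\begin{equation}\label{e-wedge}
f(x;y)=\ev_{x_1}\wedge\dots\wedge\ev_{x_{i-m}}\wedge\ev_{y_1}\wedge\dots\wedge\ev_{y_m}\wedge\, u(y).
\end{equation}
So $f$ is symmetric in $y$ exactly when $u$ is alternating. For $e\le0$ and $m=d\ge2$ there is no nonzero alternating section.
\end{proof}

From now on we assume $e\ge1$.

\section{Scrollar syzygies}\label{s-scrollar}

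Let $A$ be a line bundle with $h^0(A)=d\le h^0(L-A)$. Multiplication of sections of $A$ and $L-A$ gives a $1$-generic matrix of linear forms. Its maximal minors lie in $I$, and the ideal they generate is resolved by the Eagon--Northcott complex \cite[Section 4]{BH}.

\begin{defn}[\cite{BH}]
A syzygy is \emph{scrollar} if, for some such $A$, it lies in the image of
\begin{equation}\label{e-EN}
\Lambda^iH^0(L-A)\otimes\Lambda^dH^0(A)\otimes S^jH^0(A)\longrightarrow F_{i,d}.
\end{equation}
\end{defn}

Now let $A$ be any line bundle. For $a_0,\dots,a_k\in H^0(A)$ and $b_1,\dots,b_i\in H^0(L-A)$ put
\begin{equation}\label{e-scrollar}
f_{a,b}(x_1,\dots,x_j;y_0,\dots,y_k)=\det\bigl(b_l(z_t)\bigr)\cdot a_0(x_1)\cdots a_0(x_j)\cdot\det\bigl(a_l(y_t)\bigr),
\end{equation}
where $z=(x,y)$. This lies in $U_d$. It is killed by $\delta$, because \eqref{e-delta} produces a determinant in which the row $a_0$ occurs twice. So $f_{a,b}\in F_{i,d}$.

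If $h^0(A)=d$, the $f_{a,b}$ span the image of \eqref{e-EN}. Indeed, Laplace expansion of the first determinant shows that $f_{a,b}$ is a Koszul cycle whose coefficients are maximal minors. For the generic matrix these cycles span the Eagon--Northcott term, which is an irreducible representation. Our complex is a specialization of the generic one.

\begin{lem}\label{l-scrollar}
For arbitrary $A$, every $f_{a,b}$ is a linear combination of scrollar syzygies. Conversely, if $i>g$, every scrollar syzygy is a linear combination of elements $f_{a,b}$ with $\deg A=e$ and $h^0(L-A)=i$.
\end{lem}

\begin{proof}
The section $f_{a,b}$ does not change if a common factor of all $a_l$ is moved to the $b_l$, or conversely.

For the first claim we may therefore assume that $A$ is base point free. By continuity we may assume that $a_0$ has a reduced divisor. Evaluations at its points span the dual of $H^0(A)/a_0$. Choose points $P_1,\dots,P_r$ giving a basis, and let $a'_1,\dots,a'_r$ represent the dual basis. Now $f_{a,b}$ is multilinear and alternating in $a_1,\dots,a_k\in H^0(A)/a_0$. So we may assume that these sections are the $a'_l$ with $l$ in a subset $J$. Together with $a_0$ they form a basis of $H^0(A-\sum_{l\notin J}P_l)$, and $f_{a,b}$ is scrollar.

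For the converse let $h^0(L-A)\ge i>g$. Then $L-A$ is nonspecial. Choose points whose evaluations form a basis of $H^0(L-A)^*$. Any $i$ elements of the dual basis form a basis of $H^0(L-A-D')$, where $D'$ is the sum of the remaining points. By Riemann--Roch $\deg(A+D')=e$.
\end{proof}

\section{The symmetric product}\label{s-symmetric}

The tangent and cotangent bundles of $C_e$ are $T=\pr_*\sO_\sD(\sD)$ and $\Omega=E_K$, paired by the sum of residues. Let
\[
\phi\colon T\to H^1(\sO_C)\otimes\sO
\]
be the connecting homomorphism. At a divisor $D$ its kernel is $H^0(D)/\CZ$, and it is surjective if and only if $D$ is nonspecial.

Fix $P\in C$ and put $\widetilde\Omega=\pr_*\bigl(K(P)/K(-\sD)\bigr)$. The residue at $P$ gives
\begin{equation}\label{e-euler}
0\to\Omega\to\widetilde\Omega\to\sO\to0 .
\end{equation}
Consider the complexes
\[
\sR=[H^0(K)\otimes\sO\xrightarrow{\phi^*}\Omega]\quad\subset\quad
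\sE=[H^0(K)\otimes\sO\to\widetilde\Omega]
\]
in degrees $-1$ and $0$. Since $R\Gamma(K(P))=H^0(K)$, we have
\begin{equation}\label{e-E}
\sE\simeq R\pr_*K(-\sD)[1].
\end{equation}
Up to sign, the quotient map $\sE\to\sO$ is induced by $K(-\sD)\subset K$ and the trace $H^1(K)\to\CZ$.

\begin{defn}
A coherent sheaf $\sG$ on $C_e$ has \emph{type} $(b,r)$ if $H^p(\sG\otimes S_B)=0$ for all $p>r$ and all line bundles $B$ of degree at least $b$.
\end{defn}

The next lemma is in the spirit of the vanishing theorems of Rathmann \cite{Ra} and of \cite[Proposition 3.1]{LLP}.

\begin{lem}\label{l-type}
If $\sG$ has type $(b,r)$, then $\sG\otimes T$ has type $(b,r+1)$, and $\sG\otimes\Lambda^l\Omega$ has type $(b+e+1,r)$ for every $l$.
\end{lem}

\begin{proof}
The sheaves $\pr^*(\sG\otimes S_B)(\pm\sD)$ are flat over $C$, with fibres $\sG\otimes S_{B\pm z}$. If $\deg B\pm1\ge b$, their direct images on $C$ vanish in degrees $>r$. So these sheaves, and their twists by $K$, have no cohomology in degrees $>r+1$.

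The triangle $R\pr_*\sO(\sD)\to T\to R\Gamma(\sO_C)\otimes\sO[1]$ now gives the first claim. The triangle $H^0(K)\otimes\sO\to\widetilde\Omega\to R\pr_*K(-\sD)[1]$ shows that $\sG\otimes\widetilde\Omega$ has type $(b+1,r)$. Hence the direct summand $\sG\otimes\Lambda^m\widetilde\Omega$ of $\sG\otimes\widetilde\Omega^{\otimes m}$ has type $(b+m,r)$. We conclude with the resolution
\[
0\to\Lambda^{e+1}\widetilde\Omega\to\dots\to\Lambda^{l+1}\widetilde\Omega\to\Lambda^l\Omega\to0
\]
obtained from \eqref{e-euler}.
\end{proof}

The complex $\Lambda^k\sR$ has the term $S^lH^0(K)\otimes\Lambda^{k-l}\Omega$ in degree $-l$. We put
\[
W=H^0(C_e,\Lambda^k\sR\otimes N_L).
\]
The fibre of $\Lambda^k\sR$ at $D$ has cohomology $\Lambda^k(H^0(D)/\CZ)^*$ in degree $0$. Thus rational functions $a_1,\dots,a_k\in H^0(D)$ and a trivialization of $N_L$ at $D$ define a functional $\varepsilon(D;a)\in W^*$. We call these functionals \emph{evaluations}.

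\begin{prop}\label{p-duality}
There is a linear map $\Phi\colon W^*\to U_d$ with the following properties.
\begin{enumerate}
\item The image of $\Phi$ contains $F_{i,d}$.
\item If $h^0(L-D)=i$, then $\Phi(\varepsilon(D;a))$ is a nonzero constant times $f_{a,b}$, where $A=\sO(D)$, $a_0=1$ and $b$ is a basis of $H^0(L-D)$. Otherwise $\Phi(\varepsilon(D;a))=0$.
\item If $i>g$, then $\Phi$ is an isomorphism onto $F_{i,d}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m\le\min(i,d+1)$, and let $\sD_1,\dots,\sD_m$ be the pullbacks of $\sD$ to $C^m\times C_e$. The restriction of $N_L(-\sum\sD_l)$ to the fibre over $y\in C^m$ is $N_{L-\sum y_l}$. By \eqref{e-nonspecial} its derived direct image on $C^m$ is therefore $\Lambda^eM_m$. Now \eqref{e-E} and the K\"unneth formula give
\[
R\Gamma(C_e,\sE^{\otimes m}\otimes N_L)=R\Gamma\bigl(C^m,(K[1])^{\boxtimes m}\otimes\Lambda^eM_m\bigr).
\]
Since $(K[1])^{\boxtimes m}$ is the dualizing complex of $C^m$, Serre duality gives an isomorphism
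\begin{equation}\label{e-serre}
H^0(\sE^{\otimes m}\otimes N_L)^*\cong H^0(C^m,\Lambda^eM_m^*)
\end{equation}
which commutes with permutations. Taking alternating parts and using Lemma \ref{l-M}, we obtain $H^0(\Lambda^m\sE\otimes N_L)^*\cong U_m$.

Applying $\sE\to\sO$ to one factor of $\sE^{\otimes(m+1)}$ is the trace along one factor of $C^{m+1}$. The transpose of this map under \eqref{e-serre} pulls $u$ back to $C^{m+1}$ and restricts it to $M_{m+1}$. In \eqref{e-wedge} this turns one variable $x$ into a variable $y$. So the contraction $\Lambda^{m+1}\sE\to\Lambda^m\sE$ is dual to a nonzero multiple of $\delta\colon U_m\to U_{m+1}$. This contraction factors through the subcomplex $\Lambda^m\sR$, and
\begin{equation}\label{e-RE}
0\to\Lambda^{m+1}\sR\to\Lambda^{m+1}\sE\to\Lambda^m\sR\to0
\end{equation}
is exact. Let $\Phi$ be the transpose of the map induced by $\Lambda^d\sE\to\Lambda^k\sR$. Then $\delta\colon U_k\to U_d$ factors through $\Phi$, and (1) follows from Lemma \ref{l-U}.

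Let $\ev_D\in\Lambda^eV^*$ be the evaluation of sections of $N_L$ at $D$. It is the $e$-th exterior power of $V\to H^0(L|_D)$. Restriction to $C^m\times\{D\}$ is induced by the map $\ev_D\colon\Lambda^eM_m\to\sO(-D)^{\boxtimes m}$. Hence \eqref{e-serre} sends the functional defined by $a_1\otimes\dots\otimes a_m\in H^0(D)^{\otimes m}$ to
\[
u(y)=a_1(y_1)\cdots a_m(y_m)\,\ev_D .
\]
If $h^0(L-D)>i$, then $\ev_D=0$. Otherwise $\ev_{z_1}\wedge\dots\wedge\ev_{z_i}\wedge\ev_D$ is a nonzero constant times $\det(b_l(z_t))$. Since $\Phi(\varepsilon(D;a))$ is the functional defined by $1\wedge a_1\wedge\dots\wedge a_k$, formula \eqref{e-wedge} gives (2).

Finally let $i>g$. The bundle $N_L$ has type $(2g-1-n,0)$, and $2g+e-n=g+1-i\le0$. By Lemma \ref{l-type} no $\Lambda^l\Omega\otimes N_L$ has higher cohomology. So $H^1(\Lambda^d\sR\otimes N_L)=0$, and $\Phi$ is injective by \eqref{e-RE}. The composition $\Lambda^{d+1}\sE\to\Lambda^d\sE\to\Lambda^k\sR$ is zero, so $\delta\circ\Phi=0$. This proves (3).
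\end{proof}

Together with Lemma \ref{l-scrollar} we obtain the criterion on which everything below rests.

\begin{cor}\label{c-criterion}
If no nonzero element of $W$ is killed by all evaluations, then $F_{i,d}$ is spanned by scrollar syzygies. For $i>g$ the converse holds as well. \qed
\end{cor}

\section{The family of linear series}\label{s-family}

To treat all $e\ge1$ at once we add trivial summands. Put
\[
\sT=T\oplus\sO^k,\qquad H=H^1(\sO_C)\oplus\CZ^k,
\]
and extend $\phi$ by the identity. The ranks are now $e+k$ and $e+c$, while kernels and cokernels are unchanged. Let $\pi\colon\Gr(k,\sT)\to C_e$ be the Grassmann bundle, with tautological subbundle $\sU$. Let $Y$ be the zero scheme of $\sU\to\pi^*\sT\to H\otimes\sO$.

For any family $\sD$ of divisors the kernel of $\phi$ is $\pr_*\sO(\sD)/\sO$. So $Y$ represents pairs consisting of a $g^k_e$ and a divisor in it. In other words $Y$ is the universal $\PZ^k$-bundle over $G^k_e$. Its expected dimension as a zero scheme is $e-kc=\rho+k$. Consider the twisted Koszul complex
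\[
\sK^{-l}=\Lambda^l(\sU\otimes H^*)\otimes\det\sU^* .
\]
It resolves $\det\sU^*|_Y$ whenever $G^k_e$ is empty or has dimension $\rho$.

We push $\sK^\bullet$ forward by the method of Kempf, Lascoux and Weyman \cite{We}. By Cauchy's formula its terms are the sums of the bundles $\Schur_\lambda\sU\otimes\det\sU^*\otimes\Schur_{\lambda'}H^*$, where $\lambda$ has at most $k$ rows and $e+c$ columns. By Bott's theorem \cite[Section 4.1]{We}, all direct images of $\Schur_\lambda\sU\otimes\det\sU^*$ vanish unless
\[
\lambda_s\ge e+s+1\quad\text{and}\quad\lambda_{s+1}\le s+1
\]
for some $0\le s\le k$, the first condition being void for $s=0$. In that case the only nonzero direct image is $R^{se}\pi_*=\Schur_\mu\sT$, where
\begin{equation}\label{e-mu}
\mu=(\lambda_1-e-1,\dots,\lambda_s-e-1,\underbrace{s,\dots,s}_{e},\lambda_{s+1}-1,\dots,\lambda_k-1).
\end{equation}

\begin{defn}
The \emph{$s$-th row} is the complex of vector bundles $\sF_s=(R^{se}\pi_*\sK^\bullet)[-se]$ on $C_e$, where the direct image is taken term by term.
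\end{defn}

Truncating the direct images of the terms filters $R\pi_*\sK^\bullet$, with successive quotients $\sF_0,\sF_1,\dots$. The subobject $\sF_0$ is the $k$-th exterior power of $[H^*\otimes\sO\to\sT^*]$, so it is quasi-isomorphic to $\Lambda^k\sR$. We obtain a map
\[
\psi\colon W=H^0(\sF_0\otimes N_L)\longrightarrow H^0(Y,\det\sU^*\otimes\pi^*N_L).
\]
The evaluations of $w\in W$ are, up to scalars, the values of $\psi(w)$ at the closed points of $Y$.

For $s\ge1$ the row $\sF_s$ is zero unless $s\le\min(k,c-1)$. Subtracting $s$ from each entry of \eqref{e-mu} leaves
\[
(\alpha_1,\dots,\alpha_s,0,\dots,0,-\beta_{k-s},\dots,-\beta_1)
\]
with partitions $\alpha$ and $\beta$, where $\beta_1\le s+1$. The corresponding term sits in degree
\begin{equation}\label{e-degree}
se-|\lambda|=-|\alpha|-k(s+1)+|\beta|\le-|\alpha|-s(s+1).
\end{equation}
It is a sum of direct summands of
\begin{equation}\label{e-summand}
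N_K^{-s}\otimes\sT^{\otimes|\alpha|}\otimes\Lambda^{\beta'_1}\sT^*\otimes\dots\otimes\Lambda^{\beta'_{s+1}}\sT^* .
\end{equation}

We need to know that each row separately is exact at nonspecial divisors. The homotopy below is an instance of the odd symmetry of determinantal resolutions found by Pragacz and Weyman, in the geometric form given by Sam and Snowden \cite{SS}.

\begin{lem}\label{l-exact}
Let $c\ge1$ and let $D\in C_e$ be nonspecial. Then the fibre of every $\sF_s$ at $D$ is exact.
\end{lem}

\begin{proof}
The fibre is the complex $H^{se}(\Gr(k,\sT_D),\sK^\bullet)$. Local sections of $\sK^\bullet$ on this Grassmannian are functions $\Theta(X,\Xi)$ of an injective $X\in\Hom(\CZ^k,\sT_D)$ and of anticommuting variables $\Xi\in\Hom(\CZ^k,H)$, such that
\[
\Theta(X\gamma,\Xi\gamma)=\det(\gamma)\,\Theta(X,\Xi)\qquad\text{for all }\gamma\in GL_k .
\]
The differential is the odd derivation $\partial$ with $\partial\Xi=\phi X$ and $\partial X=0$.

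Choose a right inverse $\chi\colon H\to\sT_D$ of $\phi$. Let $\eta$ be the odd derivation with $\eta X=\chi\Xi$ and $\eta\Xi=0$. It commutes with $GL_k$, so it acts $\CZ$-linearly on the sheaves $\sK^\bullet$ and on their cohomology. The anticommutator $\partial\eta+\eta\partial$ is the Euler operator in the variables $\Xi$ and $\chi\phi X$. Since $\Theta$ has total degree $k$, we get
\[
\partial\eta+\eta\partial=k-\theta,
\]
where $\theta$ is the Euler operator in the component of $X$ in $\ker\phi$.

All entries of $\mu$ are at least $-1$, and so are the entries of all weights of $\Schur_\mu\sT_D$. Therefore the eigenvalues of $\theta$ on the cohomology are at most $\dim\ker\phi=e-g=k-c<k$. So $k-\theta$ is invertible and homotopic to zero.
\end{proof}

\section{The geometric syzygy conjecture for $\Sec_{d-1}$}\label{s-geosyz}

We now show that the rows with $s\ge1$ do not contribute to $H^0$. Their individual terms can have higher cohomology in the range we consider. The argument therefore uses the rows as complexes.

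\begin{prop}\label{p-vanishing}
Let $s\ge1$ and $q=s^2+s-1$. Assume that $e\ge2g-1$, or that $q\ge g$, or that
\begin{equation}\label{e-sbound}
n>(s+1)(2g+e-1)+(s-1)\,\gb\Bigl(\frac{\gb}{q}-1\Bigr).
\end{equation}
Then $H^p(C_e,\sF_s\otimes N_L)=0$ for all $p\ge-1$.
\end{prop}

\begin{proof}
We may assume $c\ge2$. If $e\ge2g-1$, then $\sF_s$ is exact by Lemma \ref{l-exact}. In the other cases put $\sF'=\sF_s\otimes N_K^{s}$. Since $\sO$ is a direct summand of $\nu_*\sO$, it suffices to prove the vanishing for
\[
\nu^*(\sF_s\otimes N_L)=\nu^*\sF'\otimes(L-sK)^{\boxtimes e}\bigl((s-1)\Delta\bigr).
\]
By Lemma \ref{l-filtration} we may replace the second factor by a line bundle $\boxtimes_{J\in\Pi}B_J$ on a partial diagonal $C^\Pi$. Here $\Pi$ is a partition of $\{1,\dots,e\}$ and
\begin{equation}\label{e-BJ}
\deg B_J\ge|J|\bigl(n-2s\gb-(s-1)\gb(|J|-1)\bigr).
\end{equation}
The map $C^\Pi\to C_e$ is $y\mapsto\sum|J|\,y_J$.

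Call a block $J$ \emph{large} if $q|J|\ge g$, and \emph{small} otherwise. Let $\Pi'$ be the set of large blocks. Let $\mathcal P$ be the derived direct image of $\nu^*\sF'\otimes\boxtimes B_J$ under the projection $C^\Pi\to C^{\Pi'}$. We prove two claims.

\emph{The complex $\mathcal P$ has cohomology sheaves only in degrees $\le-q-1$.} Restrict $\boxtimes B_J$ to a fibre of the projection, and let $\sG$ be its direct image under the finite map from this fibre to $C_e$. If $q\ge g$ there are no small blocks. Otherwise a small block has $|J|\le\gb/q$, so \eqref{e-sbound} and \eqref{e-BJ} give
\[
\deg B_J-|J|(s+1)(e+1)>2g-2 .
\]
By the K\"unneth formula $\sG$ has type $(-(s+1)(e+1),0)$. By \eqref{e-summand} and Lemma \ref{l-type}, its tensor product with a term of $\sF'$ has no cohomology in degrees $>|\alpha|$. By \eqref{e-degree}, $\sG\otimes\sF'$ has no cohomology in degrees $>-s(s+1)=-q-1$. The claim follows by base change.

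\emph{The support of $\mathcal P$ has dimension at most $q-1$.} If $\sum_{J\in\Pi'}|J|\,y_J$ is nonspecial, then so is every divisor containing it. By Lemma \ref{l-exact} the support therefore lies in the closed set where this divisor is special. Suppose this set has dimension at least $q$. Then it dominates the product of $q$ of the factors. The corresponding $q$ blocks have total size at least $g$. But general points, taken with arbitrary multiplicities of sum at least $g$, form a nonspecial divisor. This follows one point at a time, because in characteristic $0$ a linear series has only finitely many ramification points. We have reached a contradiction.

The two claims give $H^p(\mathcal P)=0$ for $p>(-q-1)+(q-1)=-2$.
\end{proof}

\begin{thm}\label{t-span}
Let $C$ be any curve and assume \eqref{e-bound}. If $G^k_e$ is empty or has dimension $\rho$, then $\psi$ is an isomorphism. If in addition $G^k_e$ is reduced, then $F_{i,d}$ is spanned by scrollar syzygies.
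\end{thm}

\begin{proof}
We check that Proposition \ref{p-vanishing} applies for every $s\ge1$. We may assume $e\le2\gb$ and $q\le\gb$. The right hand side of \eqref{e-sbound} is then at most
\[
(3s+5)\gb+(s+1)+\frac{s-1}{q}\,\gb^{\,2}.
\]
For $s=1$ this is at most $10\gb$. For $s\ge2$ we use $s+1\le q\le\gb$ and
\[
\frac{s-1}{q}=\frac15-\frac{(s-2)^2}{5q}
\]
to bound it by
\[
\frac{\gb^{\,2}}{5}+\Bigl(3s+6-\frac{(s-2)^2}{5}\Bigr)\gb\ \le\ \frac{\gb^{\,2}}{5}+24\gb .
\]
Hence $W\to H^0(\sK^\bullet\otimes\pi^*N_L)$ is an isomorphism. Since $\sK^\bullet$ is a resolution, so is $\psi$.

If $G^k_e$ is reduced, then so is $Y$. A section of a line bundle on $Y$ is then determined by its values, and Corollary \ref{c-criterion} applies.
\end{proof}

A Petri curve satisfies these hypotheses for all $k$ and $e$. This proves Theorem \ref{t-main}(a).

\begin{rem}\label{r-curve}
For $d=2$ only the row $s=1$ has to be considered, and only for $e\le g-1$. So $n>6g-4$ suffices for the curve itself.
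\end{rem}

For sufficiently large $n$ the following consequence is due to Choe, Kwak and Park \cite{CKP}.

\begin{cor}
Let $C$ be any curve and assume \eqref{e-bound}. Then $F_{i,d}\ne0$ if and only if $C$ has a $g^{d-1}_{N-i}$.
\end{cor}

\begin{proof}
If $G^k_e$ is empty, then $W=0$, and $F_{i,d}=0$ by Proposition \ref{p-duality}. If $A$ has degree $e$ and $h^0(A)\ge d$, then $h^0(L-A)\ge i$, and \eqref{e-scrollar} gives a nonzero syzygy.
\end{proof}

If $e\ge2g-1$ or $k>e$, the hypotheses on $G^k_e$ in Theorem \ref{t-span} hold for every curve. The finitely many remaining pairs are decided in large degree by a condition that does not involve $L$.

\begin{prop}\label{p-arbitrary}
Let $C$ be any curve, let $k\le e\le2g-2$, and let $n$ be sufficiently large in terms of $C$. Then $F_{i,d}$ is spanned by scrollar syzygies if and only if $\Omega^k_{C_e/\Pic^e}$ has no nonzero local section whose values at all closed points vanish.
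\end{prop}

\begin{proof}
Such local sections form a coherent subsheaf $\sN$ of $\Omega^k_{C_e/\Pic^e}=\mathcal H^0(\Lambda^k\sR)$. The bundle $S_B$ is ample for $\deg B>0$ and nef for $\deg B=0$. By Fujita's vanishing theorem we therefore have $W=H^0(\Omega^k_{C_e/\Pic^e}\otimes N_L)$ for $n\gg0$, and $\sN\otimes N_L$ is globally generated. The common kernel of the evaluations is $H^0(\sN\otimes N_L)$. Now apply Corollary \ref{c-criterion}.
\end{proof}

\begin{example}
Near a divisor with $h^0(D)=d$ the sheaf $\Omega^k_{C_e/\Pic^e}$ is a line bundle on the determinantal scheme $C^k_e$, which is smooth over $W^k_e$ there. So spanning fails in all large degrees if $W^k_e$ is not reduced at $\sO(D)$. This happens for $W^1_3$ on a canonical curve of genus $4$ lying on a quadric cone.
\end{example}

\section{The kernel of $\psi$}\label{s-kernel}

The worst case in the proof of Theorem \ref{t-span} is $s=2$, with five large blocks. We now show that these five blocks produce a kernel of $\psi$.

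In this section $C$, $d$ and $n$ are as in Theorem \ref{t-main}(b). We take $c=3$, that is,
\[
e=g+k-3,\qquad i=n-2g-d+5 .
\]
In particular $i>g$. Put
\[
B=L-2K,\qquad x=\frac{\deg B}{\gb}\ge41,\qquad
\kappa=1-\frac{12}{\sqrt{\gb}},\qquad m=\Bigl\lceil\frac{x+3}{\kappa}\Bigr\rceil .
\]
For large $g$ we have
\begin{equation}\label{e-m}
\tfrac56m+3<x\le\kappa m-3\qquad\text{and}\qquad(k-1)(5m+1)\le g .
\end{equation}
Indeed, $\kappa\ge0.99$ gives $\frac56m+3<0.842x+6.36<x$. The upper bound on $n$ gives $m\le\frac{\gb}{5(k-1)}-\frac35\sqrt{\gb}+O(1)$, which implies the last inequality.

Put $r=e-5m$. The Brill--Noether number of a $g^{k-2}_r$ is $g-(k-1)(5m+1)\ge0$, so such a series exists \cite[V.1.1]{ACGH}. Replacing its base points by general points, we find a reduced divisor $D_0=P_1+\dots+P_r$ and a subspace
\[
R\subset H^0(D_0)/\CZ,\qquad\dim R=k-2 .
\]
For $d=3$ the space $R$ is zero and any reduced $D_0$ will do. Since $g$ is large we have $r+6(k-2)\le2\gb$. Define
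\[
\zeta\colon C^5\to C_e,\qquad(p_1,\dots,p_5)\mapsto m(p_1+\dots+p_5)+D_0 .
\]
On any symmetric product we write $\sL_B=S_B\otimes N_\sO^{-1}$. Then $\nu^*\sL_B=B^{\boxtimes e}(\Delta)$, and $\sL_B=N_L\otimes N_K^{-2}$ for our $B$.

\begin{lem}\label{l-five}
We have $H^5(C^5,\zeta^*\sL_B)^{\mathfrak S_5}\ne0$.
\end{lem}

\begin{proof}
Put $A=(\binom m2+1)K-m(B+D_0)$. Then
\[
K_{C^5}\otimes\zeta^*\sL_B^{-1}\cong A^{\boxtimes5}(-m^2\Delta),
\]
and the two linearizations differ by a character. By Serre duality it suffices to find both a symmetric and an alternating section of $A^{\boxtimes5}$ vanishing to order $m^2$ along $\Delta_{12}$.

From $r\le2\gb$ and $x\le\kappa m-3$ we get
\[
\deg A\ge2\gb+m\gb(m-3-x)\ge2\gb+12m^2\sqrt{\gb}.
\]
So $h:=h^0(A)=\deg A-\gb\ge12m^2\sqrt{\gb}$. The symmetric and the alternating sections each form a space of dimension at least $\binom h5$. The number of conditions is at most
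\[
h^3\sum_{l=0}^{m^2-1}h^0(2A+lK)=h^3(2hm^2+\gb m^4)\le h^5\Bigl(\frac1{6\sqrt{\gb}}+\frac1{144}\Bigr).
\]
For large $g$ this is less than $\binom h5\sim h^5/120$.
\end{proof}

\begin{lem}\label{l-lift}
Let $B'$ be a line bundle of degree $\deg B-6(k-2)$. Then
\[
\zeta^*\colon H^5(C_e,\sL_{B'})\to H^5(C^5,\zeta^*\sL_{B'})^{\mathfrak S_5}
\]
is surjective.
\end{lem}

\begin{proof}
Write $\zeta=\iota\circ\zeta_0$, with $\zeta_0\colon C^5\to C_{5m}$ and $\iota(D)=D+D_0$. Put $B_0=B'-D_0$, so that $\deg B_0\ge(x-2)\gb$. We first show that
\begin{equation}\label{e-zeta0}
\zeta_0^*\colon H^5(C_{5m},\sL_{B_0})\to H^5(C^5,\zeta_0^*\sL_{B_0})^{\mathfrak S_5}
\end{equation}
is surjective.

Apply Lemma \ref{l-filtration} to $\sM=B_0^{\boxtimes5m}(\Delta)$. By \eqref{e-m}, a block $J$ with $|J|\le5m/6$ has
\[
\deg B_J\ge|J|\,\gb\,(x-1-|J|)>2\gb .
\]
There are at most five larger blocks. So $H^6$ vanishes on all quotients of the filtration, and hence on all $\sM_l$.

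Let $\Pi$ be a partition into five blocks of size $m$, and let $l=l(\Pi)$. Then $H^5(\sM_l)\to H^5(\sM_l/\sM_{l-1})$ is surjective. So is $H^5(\sM_l/\sM_{l-1})\to H^5(\sM|_{C^\Pi})$, since it is induced by a nonzero map of line bundles on a variety of dimension $5$. The indices $l(\Pi)$ are distinct, and $\sM_{l(\Pi)}$ restricts to zero on $C^{\Pi'}$ if $l(\Pi')>l(\Pi)$. By triangularity
\[
H^5(\sM)\to\bigoplus_\Pi H^5(\sM|_{C^\Pi})
\]
is surjective. Taking $\mathfrak S_{5m}$-invariants gives the surjectivity of \eqref{e-zeta0}.

We pass to $C_e$ by the finite flat addition map $\tau\colon C_{5m}\times C^r\to C_e$. We have
\[
\tau^*\sL_{B'}=(\sL_{B'}\boxtimes B'^{\boxtimes r})(Z),
\]
where $Z$ is the divisor of all $(D,y)$ such that some $y_l$ lies in $D$ or two of the $y_l$ coincide. Since $B_0$ is nonspecial, there are $\sigma_l\in H^0(B')$ with $\sigma_l(P_t)\ne0$ exactly for $t=l$. Multiply $\sigma_1\boxtimes\dots\boxtimes\sigma_r$ by the canonical section of $\sO(Z)$ and by the canonical section of $S_{\sO(D_0)}$ on $C_{5m}$. This product defines a map $\pr_1^*\sL_{B_0}\to\tau^*\sL_{B'}$. Composing with the trace of $\tau$ and with restriction, we obtain
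\[
\tau_*\pr_1^*\sL_{B_0}\to\sL_{B'}\to\iota_*\iota^*\sL_{B'} .
\]
For general $D$ the map $\tau$ is \'etale over $D+D_0$, and our product vanishes at every preimage except $(D,P_1,\dots,P_r)$. Hence the composition is the restriction to $C_{5m}\times\{(P_1,\dots,P_r)\}$, followed by a map $\sL_{B_0}\to\iota^*\sL_{B'}$ which vanishes only at divisors meeting $D_0$.

Consequently the induced map $H^5(\sL_{B_0})\to H^5(\iota^*\sL_{B'})$ factors through $H^5(C_e,\sL_{B'})$. The pullback $\zeta_0^*\sL_{B_0}\to\zeta^*\sL_{B'}$ is nonzero and equivariant, so it is surjective on the invariants of $H^5$. The lemma now follows from \eqref{e-zeta0}.
\end{proof}

\begin{prop}\label{p-row2}
We have $H^{-1}(C_e,\sF_2\otimes N_L)\ne0$.
\end{prop}

\begin{proof}
Since $c=3$, all terms of $\sF_2$ have $\alpha=0$. By \eqref{e-degree} the last term of $\sF_2\otimes N_L$ is $\Schur_\beta\sT^*\otimes\sL_B$ with $\beta=(3^{k-2})$, and it sits in degree $-6$.

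Every divisor in the image of $\zeta$ contains $D_0$. So $R\otimes\sO$ is a subbundle of $\zeta^*\sT$ killed by $\phi$. Restriction to $R$ maps $\zeta^*\Schur_\beta\sT^*$ to the trivial line bundle $(\det R^*)^3\otimes\sO$. This defines a map of complexes
\[
\zeta^*(\sF_2\otimes N_L)\to\zeta^*\sL_B[6].
\]
To see this at a point $D$, choose a complement of $R$ in $\sT_D$. The torus that scales $R$ fixes $\phi$, so it commutes with the differential. Our functional is supported on the part of degree $3(k-2)$ in $R^*$. The preceding term has total degree $3(k-2)-1$ in $\sT_D^*$, so it has no such part.

Choose points $Q_0,\dots,Q_{k-2}$ outside $D_0$ such that the functionals $a\mapsto a(Q_l)-a(Q_0)$, for $1\le l\le k-2$, form a basis of $R^*$. Let $\omega_l$ be a differential with simple poles exactly at $Q_0$ and $Q_l$. It gives a section of
\[
E_{K+Q_0+Q_l}\subset\Omega\otimes S_{\sO(Q_0+Q_l)} .
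\]
By the residue theorem, at a divisor avoiding these points it restricts on $R$ to a nonzero multiple of the $l$-th functional. Hence $\omega=(\omega_1\wedge\dots\wedge\omega_{k-2})^3$ is a section of $\Schur_\beta\sT^*\otimes S_{B''}$, with $\deg B''=6(k-2)$, whose restriction to $R$ along $\zeta$ is not zero. For $k=2$ we take $\omega=1$.

Put $B'=B-B''$ and consider
\[
H^5(\sL_{B'})\xrightarrow{\ \omega\ }H^5(\Schur_\beta\sT^*\otimes\sL_B)\to H^{-1}(\sF_2\otimes N_L)\to H^5(C^5,\zeta^*\sL_B).
\]
The composition is $\zeta^*$, followed by multiplication with a nonzero invariant section of $\zeta^*S_{B''}$. By Lemma \ref{l-lift} its image is the space of invariants. This space is nonzero by Lemma \ref{l-five}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(b)]
Since $c=3$, the only rows are $\sF_0$, $\sF_1$ and $\sF_2$. Inequality \eqref{e-sbound} holds for $s=1$, so $\sF_1\otimes N_L$ has no cohomology in degrees $\ge-1$. Since $C$ is a Petri curve, $\sK^\bullet$ resolves a sheaf, and $H^{-1}(\sK^\bullet\otimes\pi^*N_L)=0$. The filtration by rows therefore gives an exact sequence
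\[
0\to H^{-1}(\sF_2\otimes N_L)\to W\xrightarrow{\ \psi\ }H^0(Y,\det\sU^*\otimes\pi^*N_L).
\]
By Proposition \ref{p-row2} the kernel of $\psi$ is not zero. Its elements are killed by all evaluations. As $i>g$, Corollary \ref{c-criterion} shows that scrollar syzygies do not span $F_{i,d}$.
\end{proof}

\begin{example}
For the variety of secant lines, $\sF_2$ is the single line bundle $N_K^{-2}[6]$. In the above range the quotient of $F_{n-2g+2,3}$ by the span of the scrollar syzygies is therefore dual to $H^5(C_{g-1},N_L\otimes N_K^{-2})$.
\end{example}

\section{Appendix}

Let $\Gamma$ be a finite graph without loops, possibly with multiple edges. We consider the product of copies of $C$ indexed by its vertices. A partition $\Pi$ of the vertices defines a partial diagonal $C^\Pi$. We call $\Pi$ \emph{connected} if each of its blocks spans a connected subgraph. In the text $\Gamma$ is a multiple of a complete graph.

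\begin{lem}\label{l-filtration}
Let $B_v$ be line bundles on $C$ and let $\sM=(\boxtimes_vB_v)(\sum\Delta_{vw})$, where the sum runs over the edges of $\Gamma$. There is a filtration $0=\sM_0\subset\dots\subset\sM_t=\sM$ with the following properties.
\begin{enumerate}
\item Each quotient is a line bundle $\boxtimes_{J\in\Pi}B_J$ on some $C^\Pi$. Here $B_J=\sum_{v\in J}B_v-n_JK$, and $n_J$ is at most the number of edges inside $J$.
\item For each connected $\Pi$ there is an index $l=l(\Pi)$ such that $\sM_l/\sM_{l-1}$ has support $C^\Pi$, and the restriction $\sM\to\sM|_{C^\Pi}$ is zero on $\sM_{l-1}$ but not on $\sM_l$.
\end{enumerate}
\end{lem}

\begin{proof}
We use deletion and contraction, with induction on the number of edges. Without edges the trivial filtration works. Otherwise choose an edge $vw$ and consider
\[
0\to\sM(-\Delta_{vw})\to\sM\to\sM|_{\Delta_{vw}}\to0 .
\]
The subsheaf belongs to the graph with this edge deleted. The quotient belongs to the graph in which $v$ and $w$ are merged and the $u$ edges between them are removed. The new vertex carries $B_v+B_w-uK$. Joining the two filtrations gives (1).

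Let $\Pi$ be connected. If $v$ and $w$ lie in the same block, then $\Pi$ is connected for the contracted graph, and restriction to $C^\Pi$ factors through the quotient. If not, then $\Pi$ stays connected after the deletion, and $\sM(-\Delta_{vw})|_{C^\Pi}\to\sM|_{C^\Pi}$ is injective. In both cases (2) follows by induction.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[AP]{AP} D.~Agostini, J.~Park, \emph{Determinantal ideals of secant varieties}, arXiv:2510.01895.

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[BH]{BH} H.-C.~Graf v.~Bothmer, K.~Hulek, \emph{Geometric syzygies of elliptic normal curves and their secant varieties}, Manuscripta Math. 113 (2004), arXiv:math/0304331.

\bibitem[CKP]{CKP} J.~Choe, S.~Kwak, J.~Park, \emph{Syzygies of secant varieties of smooth projective curves and gonality sequences}, arXiv:2307.03405.

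\bibitem[EL]{EL} L.~Ein, R.~Lazarsfeld, \emph{The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. IH\'ES 122 (2015).

\bibitem[ENP]{ENP} L.~Ein, W.~Niu, J.~Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. 222 (2020).

\bibitem[Gi]{Gi} D.~Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982).

\bibitem[K1]{K1} M.~Kemeny, \emph{Projecting syzygies of curves}, arXiv:1811.01105.

\bibitem[K2]{K2} M.~Kemeny, \emph{The rank of syzygies of canonical curves}, arXiv:2104.10624.

\bibitem[LLP]{LLP} J.~Lee, L.~Li, J.~Park, \emph{Graded Betti numbers of general curves of large degree}, arXiv:2609.11161.

\bibitem[Ra]{Ra} J.~Rathmann, \emph{An effective bound for the gonality conjecture}, preprint, 2016.

\bibitem[SS]{SS} S.~Sam, A.~Snowden, \emph{Cohomology of flag supervarieties and resolutions of determinantal ideals}, arXiv:2108.00504.

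\bibitem[We]{We} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
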